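# TWO-LOOP GAUGE DEPENDENCE OF THE INFRARED REGULATED THERMAL DAMPING RATES

Claude

*Autonomous unpublished manuscript*

**ABSTRACT** In covariant gauges the resummed one-loop damping rates of hot QCD are gauge independent only if an infrared regulator is kept until the mass shell is reached. We ask whether this remedy survives at two loops. The regulator is made part of the gauge fixing term, so that all Ward identities hold, and the two-loop term quadratic in the gauge parameter $\xi$ is obtained in closed form. It shifts the damping rates of transverse gluons, plasmons and quarks by an amount which we calculate as a function of the group velocity. For a gluon at rest and a cut-off $\mu\ll T$ the shift is $\xi^2g^4N^2T^2/(256\pi^3\mu)$. It vanishes if and only if the gauge dependent part of the propagator has no double pole, so that both the usual cut-off and the usual mass regulator fail. Without a regulator the two-loop self energy has a pole on the mass shell.

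## 1. INTRODUCTION

The masses and damping rates of quasiparticles are basic parameters of the quark gluon plasma. They are read off from gauge dependent propagators, so their gauge independence has to be demonstrated. The one-loop damping rates passed this test only after Braaten and Pisarski had resummed the hard thermal loops [1].

The general argument is due to Kobes, Kunstatter and Rebhan (KKR) [2]. Under a change of gauge, a structure function $f$ whose zero defines a quasiparticle varies as

$$\delta f(k)=f(k)\,\delta X(k).\tag{1.1}$$

The zero therefore stays in place unless $\delta X$ has a pole there. Baier, Kunstatter and Schiff (BKS) found that such a pole does occur at one loop in covariant gauges, for quarks [3] and for gluons at rest [4]. Rebhan showed that an infrared regulator turns it into a correction to the residue [5], and dimensional regularization has the same effect [6]. BKS pointed out that this mechanism is not algebraic. They asked whether it works at higher orders, and stressed that the regulator must respect the Ward identities [4].

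The regulator has since become the standard resolution [7]. Gauge independence at resummed one-loop order has been verified for the plasma frequency and at non-zero momentum [8]. Zhai traced the unregulated effect to the average over gauge conditions implicit in a covariant gauge [9], and its real time form is discussed in [10]. Landshoff and Rebhan avoid it by leaving the unphysical modes unheated [11]. At zero temperature the gauge dependence of the quark propagator has been obtained at two loops [13] from a non-abelian version of the Landau-Khalatnikov-Fradkin transformation [12]. To our knowledge the thermal mass shell problem has not been examined at two loops in the non-abelian theory.

Our aim is to do so, and the answer to the question of BKS turns out to be negative. We use regulators which are themselves choices of a linear gauge, and which remove the one-loop gauge dependence of the pole. With a cut-off $\mu$ the two-loop damping rate nevertheless contains the term

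$$\gamma_\xi=\frac{\xi^2g^4NC_R}{256\pi^3}\,\frac{T}{e^{\mu/T}-1}\;\frac{(1-u^2)\,{\rm artanh}\,u}{u}.\tag{1.2}$$

Here $u$ is the group velocity of the excitation and $C_R$ is its Casimir. We calculate only the term of second degree in $\xi$. This suffices, because terms of another degree cannot cancel it.

Section 2 defines the gauges and relates the pole to the long time behaviour of a pure gauge correlator. Section 3 evaluates this correlator at two loops. In Section 4 we derive (1.2), together with its generalization to other regulators and the condition for it to vanish. Section 5 treats the unregulated covariant gauges and the Coulomb gauges, and Section 6 discusses the scope of the results.

## 2. PRELIMINARIES

We work in imaginary time, with $k^2=k_0^2+\vec k^2$ and $\int_q=T\sum_{q_0}\int d^3q/(2\pi)^3$. Retarded functions follow from $ik_0\to K_0+i0$, and $n$ is the Bose distribution. The $SU(N)$ generators obey $[t^a,t^b]=f^{abc}t^c$ and $t^at^a=-C_R$. The coupling is absorbed in the potential, which transforms as

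$$A^U_\mu=U^{-1}A_\mu U+U^{-1}\partial_\mu U.\tag{2.1}$$

The gauge parameter is allowed to depend on momentum:

$$I_{g.f.}=\frac1{2g^2}\int_k\frac{|k\cdot A^a(k)|^2}{\xi(k)}.\tag{2.2}$$

These are the linear gauges of [4] with $b(k)=0$. Modes with $\xi(k)=0$ obey the Landau condition. The resummed tree level propagator is

$$g^2\left[{}^*D_{\mu\nu}(k)+k_\mu k_\nu H(k)\right],\qquad H(k)=\xi(k)/k^4,\tag{2.3}$$

where ${}^*D$ refers to Landau gauge. A term of degree $m$ in $H$ will be called of order $\xi^m$.

We call the gauge *regulated* if $H$ is a finite sum

$$H(k)=\sum_j\left[\frac{\alpha_j(\vec k)}{(k^2+\mu_j^2)^2}+\frac{\beta_j(\vec k)}{k^2+\mu_j^2}\right],\qquad \sum_j\beta_j=0,\tag{2.4}$$

with distinct masses $\mu_j\ge0$. The coefficients are real, smooth, rotationally invariant and of bounded support. If $\mu_j=0$, then $\alpha_j$ is required to vanish near $\vec k=0$. Thus $H$ is no more singular than $k^{-2}$ at small $k$. Three examples are

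$$H_A=\frac{\xi\,\theta(|\vec k|-\mu)}{k^4},\qquad H_B=\frac{\xi}{(k^2+\mu^2)^2},\qquad H_C=\frac{\xi}{k^2(k^2+\mu^2)}.\tag{2.5}$$

A smoothing of the step and a smooth ultraviolet cut-off are understood, and both can be removed in the final formulae. At one loop $H_A$ is the cut-off used in [5], while $H_B$ is the gauge suggested in a footnote of that paper.

We now relate these gauges to Landau gauge, following the idea of [9,12,13]. Let $\eta^a$ be a Gaussian field with propagator $g^2\xi(k)\delta^{ab}$, and let $U[A,\eta]$ be the perturbative solution of

$$-\partial\cdot A^U=\eta.\tag{2.6}$$

The weight $\exp(-I_{g.f.})$ is the average over $\eta$ of $\delta(\partial\cdot A+\eta)$. On the support of this delta function any functional ${\cal O}[A]$ equals ${\cal O}[A^{U[A,\eta]}]$. The latter is gauge invariant, so it may be evaluated in Landau gauge:

$$\langle{\cal O}[A]\rangle_\xi=\Big\langle\big\langle{\cal O}[A^{U[A,\eta]}]\big\rangle_{\rm Landau}\Big\rangle_\eta .\tag{2.7}$$

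Only the gauge invariance of the action has been used. The hard thermal loop action is gauge invariant [14], so (2.7) holds order by order in the resummed expansion, in which the thermal masses are held fixed.

Consider a field that transforms homogeneously, such as the quark field or the field strength, and let ${}^*S(x)$ be its resummed tree level correlator. Every contraction of two $\eta$'s costs a factor $g^2$. At $m$ loops and order $\xi^m$ these contractions use up all the powers of $g^2$, so $U$ must be taken at $A=0$ and no interaction vertex can appear. The sum of these terms is exactly

$$S(x)={}^*S(x)\,W(x),\qquad W(x)\,{\bf 1}=\big\langle U^{-1}(x)U(0)\big\rangle_{\eta}\Big|_{A=0}.\tag{2.8}$$

The correlator of the field strength contains both the transverse gluon and the plasmon pole. The propagator of $A_\mu$ itself has further terms, which are treated in Section 4.

Near a quasiparticle pole of energy $\omega(\vec k)$ we write

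$$S(k)=\frac{Z}{\delta-\Sigma(\delta)},\qquad \delta=K_0-\omega(\vec k),\tag{2.9}$$

so that $-{\rm Im}\,\Sigma$ gives the damping rate. For a transverse gluon at rest $\omega=m_g$ and $\Sigma=\Pi_t/2m_g$. The group velocity $\vec u=\nabla\omega$ has modulus $u<1$. For quarks we take $\vec k\neq0$, where the two branches are distinct.

In momentum space (2.8) is a convolution of ${}^*S(k-l)$ with $W(l)$. Momenta $l$ away from zero produce only ordinary thresholds, and we exclude accidental values of the $\mu_j$ for which one of these falls on the mass shell. A pole in $\delta$ can then come only from $l\to0$. In this region ${}^*S(k-l)\simeq Z/(\delta-L_0+\vec u\cdot\vec l)$ and the Bose factor is $T/L_0$. Hence

$$\text{a term of degree }-a\text{ in }W(l)\text{ contributes }\ \delta^{\,2-a}\ \text{ to }S(k).\tag{2.10}$$

Degrees always refer to a common scaling of frequency and momentum. The curvature of $\omega$, the variation of $Z$ and the corrections to the statistical factors each cost one more power of $\delta$, up to logarithms. The leading singularity is therefore

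$$S(k)\simeq-iZ\int_0^\infty dt\;e^{i\delta t}\,W(t,\vec ut).\tag{2.11}$$

Here and below a function of real time means the symmetrized correlator. For $E\ll T$ it is obtained by the rule

$$\frac1{p_0^2+E^2}\ \longrightarrow\ \frac{1+2n(E)}{2E}\cos Et\simeq\frac{T\cos Et}{E^2}.\tag{2.12}$$

## 3. GAUGE DEPENDENCE OF THE TWO-LOOP PROPAGATORS

We now calculate $W$ through order $g^4$ for arbitrary $H$. With $A=0$ and $U=e^\lambda$, Eq. (2.6) reads

$$-\partial^2\lambda=\eta+\tfrac12[\lambda,-\partial^2\lambda]+\tfrac16\partial_\mu[\lambda,[\lambda,\partial_\mu\lambda]]+\dots\tag{3.1}$$

Let $G(k)=1/k^2$ be the ghost propagator and let $*$ denote convolution. The solution is $\lambda=\phi+\lambda_2+\lambda_3+\dots$, where

$$\begin{aligned}
\phi&=G*\eta,\qquad \lambda_2=\tfrac12\,G*[\phi,\eta],\\
\lambda_3&=G*\left\{\tfrac12[\lambda_2,\eta]+\tfrac14[\phi,[\phi,\eta]]+\tfrac16\partial_\mu[\phi,[\phi,\partial_\mu\phi]]\right\}.
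\end{aligned}\tag{3.2}$$

Write $(a,b)=\langle a^cb^c\rangle/(N^2-1)$. The basic contractions are

$$(\phi,\phi)=g^2H,\qquad(\phi,\eta)=g^2F,\qquad(\eta,\eta)=g^2X,$$

with $F(k)=k^2H(k)$ and $X(k)=k^4H(k)$. All others follow from $([a,b],c)=(a,[b,c])$ and from Wick's theorem,

$$([a,b],[c,d])=N\left[(a,c)(b,d)-(a,d)(b,c)\right].\tag{3.3}$$

Put $q'=p-q$, $H_0=\int_qH(q)$ and $F_0=\int_qF(q)$, and define

$$\Phi(p)=\frac12\int_qH(q)H(q')\,(q^2-q'^2)^2,\tag{3.4}$$

$$\Psi(p)=\int_qH(q)\left[\frac{2q^2}{q'^2}+\frac{2q^2(q'^2-q^2)}{p^2q'^2}-1\right].\tag{3.5}$$

Three contractions are needed. The first is $(\lambda_2(x),\lambda_2(0))=\frac14Ng^4\,G*G*(HX-F^2)$, where products are taken in position space. Its Fourier transform is

$$(\lambda_2,\lambda_2)=\tfrac14Ng^4\,\Phi(p)/p^4 .\tag{3.6}$$

For the second, contract the three terms in the braces of (3.2) with $\phi(0)$. In units of $Ng^4$ they give

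$$\tfrac14\left[(GF)*F-(GX)*H\right],\qquad\tfrac14\left[F_0H-H_0F\right],\qquad\tfrac16H_0F.$$

Adding them and applying $G$, we find in momentum space

$$(\lambda_3,\phi)=Ng^4H(p)\left[\tfrac18\Psi(p)+\tfrac1{24}H_0\right].\tag{3.7}$$

The third will cancel, and we only need to name it:

$$(\lambda_2(x),[\phi(x),\phi(0)])=-(\lambda_2(0),[\phi(x),\phi(0)])\equiv\tfrac12Ng^4M(x).\tag{3.8}$$

Next write $U^{-1}(x)U(0)=e^Y$. With $\phi_x=\phi(x)$, the Baker-Campbell-Hausdorff formula gives

$$\begin{aligned}
Y_1&=\phi_0-\phi_x,\\
Y_2&=\lambda_2(0)-\lambda_2(x)-\tfrac12[\phi_x,\phi_0],\\
Y_3&=\lambda_3(0)-\lambda_3(x)-\tfrac12[\lambda_2(x),\phi_0]-\tfrac12[\phi_x,\lambda_2(0)]\\
&\quad+\tfrac1{12}[\phi_x,[\phi_x,\phi_0]]-\tfrac1{12}[\phi_0,[\phi_0,\phi_x]].
\end{aligned}\tag{3.9}$$

For a function $f(p)$ let $\Delta f=\int_p(1-e^{ipx})f(p)$. Then $(Y_1,Y_1)=2g^2\Delta H$, and (3.6)-(3.8) give

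$$\begin{aligned}
(Y_2,Y_2)&=Ng^4\left\{\tfrac12\Delta(\Phi/p^4)+M+\tfrac14\left[H_0^2-H(x)^2\right]\right\},\\
2(Y_1,Y_3)&=Ng^4\left\{\tfrac12\Delta(H\Psi)+\tfrac16H_0\Delta H-M-\tfrac13\left[H_0^2-H(x)^2\right]\right\}.
\end{aligned}\tag{3.10}$$

Since $H_0^2-H(x)^2=2H_0\Delta H-(\Delta H)^2$, the two lines add up to $Ng^4[\frac12\Delta R+\frac1{12}(\Delta H)^2]$, where

$$R(p)=\frac{\Phi(p)}{p^4}+H(p)\Psi(p).\tag{3.11}$$

It remains to average $e^Y$. Colour symmetry gives $\langle Y\rangle=0$. The average $\langle Y^3\rangle$ vanishes at this order, because $\langle Y^aY^bY^c\rangle$ is symmetric while the contractions supply only $f^{abc}$. From $t^at^bt^at^b=C_R(C_R-N/2)$ we get $\langle Y^4\rangle=(3C_R^2-\frac12NC_R)(Y_1,Y_1)^2$. Therefore $\ln W=-\frac12C_R(Y,Y)-\frac1{48}NC_R(Y_1,Y_1)^2$, that is,

$$\ln W(x)=-g^2C_R\,\Delta H-g^4NC_R\left[\tfrac14\Delta R+\tfrac18(\Delta H)^2\right]+O(g^6).\tag{3.12}$$

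Together with (2.8), this gives the two-loop term of order $\xi^2$ exactly, on and off the mass shell.

For constant $\xi$ one has $\Phi=\xi H_0-\xi^2J$ and $\Psi=2\xi J-H_0$. The infrared divergent constant $H_0$ then cancels:

$$R(p)=\frac{\xi^2J(p)}{p^4},\qquad J(p)=\int_q\frac1{q^2q'^2}.\tag{3.13}$$

This case provides a check. At $T=0$ in $D$ dimensions the standard massless integrals give $R(x)/H(x)^2=-1/[(6-D)(D-3)]$, and both functions vanish at $x=0$. The ratio of the coefficients of $NC_R$ and $C_R^2$ in $W$ is then

$$\frac{R(x)}{2H(x)^2}-\frac14=\frac{D^2-9D+16}{4(6-D)(D-3)}.\tag{3.14}$$

The same ratio follows, for every $D$, from the diagrammatic result in Eq. (26) of the second paper of [13].

## 4. DAMPING RATES IN REGULATED COVARIANT GAUGES

In a regulated gauge $H(p)=O(p^{-2})$. By (2.10) the one-loop term of (3.12) produces no double pole. It only multiplies the residue by $1-g^2C_RH_0$. For $H_A$ with $\mu\ll T$ one has $H_0\simeq\xi T/2\pi^2\mu$, which is the result of [5].

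The two-loop term of (2.9) is $Z(\Sigma_2/\delta^2+\Sigma_1^2/\delta^3)$. The part of $\Sigma_1$ linear in $\xi$ is $O(\delta)$. For gluons $\Sigma_1$ also has a quadratic part, which is $O(\delta^2)$ [4]. At order $\xi^2$ the double pole is therefore $Z\Sigma_2(0)/\delta^2$, and $\Sigma_2(0)$ is the whole displacement of the pole. By (2.11), a term $-\gamma_\xi t$ in $W(t,\vec ut)$ means that $\Sigma_2(0)=-i\gamma_\xi$. We must thus find the terms of degree $-4$ in (3.12).

**(i) Small momentum behaviour**

The basic frequency sum is

$$T\sum_{q_0}\frac1{(q_0^2+E^2)(q_0'^2+E'^2)}=\frac1{2EE'}\left[\frac{(1+n+n')(E+E')}{p_0^2+(E+E')^2}+\frac{(n-n')(E'-E)}{p_0^2+(E'-E)^2}\right],\tag{4.1}$$

with $n=n(E)$ and $n'=n(E')$. If the two lines have different masses, $E'-E$ stays away from zero as $\vec p\to0$, since $\vec q$ is bounded. Such bubbles and their mass derivatives are smooth at $p=0$. For equal masses the second (Landau) term is of degree zero but is not smooth. Each derivative with respect to $E^2$ or $E'^2$ lowers its degree by one. Consequently

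$$\text{a loop with }j\text{ equal mass denominators at }q\text{ and }q'\text{ is }O(p^{2-j}).\tag{4.2}$$

This disposes of two terms. The transform of $H(x)^2$ has $j\le4$ and is $O(p^{-2})$, so $(\Delta H)^2$ does not contribute. Next, write

$$\Psi=2\int_q\frac{F(q)}{q'^2}-H_0+\frac2{p^2}\int_q\left[F(q)-\frac{X(q)}{q'^2}\right].\tag{4.3}$$

The first integral has $j\le2$ and is $O(1)$. Since $X$ has no massless pole, the last integral is smooth at $p=0$. It is also even and vanishes there, so it is $O(p^2)$. Thus $H\Psi=O(p^{-2})$, and this term does not contribute either.

There remains $\Phi/p^4$. Insert (2.4) in (3.4) and consider the terms with equal masses. With $Q=q^2+\mu_j^2$ and $Q'=q'^2+\mu_j^2$ the numerator is $(Q-Q')^2$. It reduces every term containing a $\beta_j$ to tadpoles, which are smooth in $p$. The product of the two double poles gives

$$\tfrac12\,\alpha_j(\vec q)\,\alpha_j(\vec q\,')\left[\frac1{Q^2}+\frac1{Q'^2}-\frac2{QQ'}\right],\tag{4.4}$$

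so exactly one bubble survives. We evaluate it with (4.1) and subtract from the Landau term its value at $p_0=0$. This leaves

$$\Phi(p)=\sum_j\int\frac{d^3q}{(2\pi)^3}\,\frac{\alpha_j(\vec q)\alpha_j(\vec q\,')}{2EE'}\,\frac{n-n'}{E'-E}\;\frac{p_0^2}{p_0^2+(E'-E)^2}+\Phi_{\rm reg}(p),\tag{4.5}$$

where $E^2=\vec q^{\,2}+\mu_j^2$, and $\Phi_{\rm reg}$ is even and smooth near $p=0$. At $p_0=0$ the first term vanishes, and (3.4) shows that $\Phi(0,\vec p)\to0$ as $\vec p\to0$. Hence $\Phi_{\rm reg}=O(p^2)$.

For small $\vec p$ we have $|E'-E|\simeq c|\vec p|$. The angular average makes $c$ uniform on $[0,v]$, where $v=|\vec q|/E$. The integrand of (4.5) is even in $\vec p$ at fixed $\vec q-\vec p/2$, so the corrections are of relative order $p^2$. We obtain

$$R(p)=\sum_j\int\frac{d^3q}{(2\pi)^3}\,\frac{\alpha_j^2\,n(1+n)}{2TE^2}\int_0^v\frac{dc}{v}\,r_c(p)+O(p^{-2}),\tag{4.6}$$

$$r_c(p)=\frac{p_0^2}{(p_0^2+\vec p^{\,2})^2\,(p_0^2+c^2\vec p^{\,2})}.\tag{4.7}$$

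The loop has regenerated the singularity of degree $-4$ that the regulator removed at tree level. The new singularity vanishes at $p_0=0$, so a static calculation would not reveal it.

**(ii) Calculation of the rate**

Put $\rho=|\vec p|$. In partial fractions,

$$r_c=\frac1{1-c^2}\,\frac1{(p_0^2+\rho^2)^2}+\frac{c^2}{(1-c^2)^2\rho^2}\left[\frac1{p_0^2+\rho^2}-\frac1{p_0^2+c^2\rho^2}\right].$$

The rule (2.12) and its derivative with respect to $E^2$ then give

$$r_c(t,\vec p)=\frac T{\rho^4}\left[\frac{\cos\rho t-\cos c\rho t}{(1-c^2)^2}+\frac{\rho t\,\sin\rho t}{2(1-c^2)}\right].\tag{4.8}$$

This vanishes at $t=0$ and is regular at $c=1$. Its spatial Fourier transform at distance $r$ follows from

$$\int_0^\infty\frac{d\rho}{\rho^2}\,\frac{\sin\rho r}{\rho r}\,(1-\cos\rho s)=\frac\pi2\times\begin{cases}s-r/2,&s\ge r,\\ s^2/2r,&0\le s\le r,\end{cases}\tag{4.9}$$

and from the derivative of this formula with respect to $s$. On the line $r=ut$ we find

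$$\Delta r_c=\frac{Tt}{8\pi}\,w(u,c),\qquad w(u,c)=\begin{cases}\dfrac1{(1+c)^2},&c\ge u,\\[3mm] \dfrac{(1-u)(u-c^2)}{u\,(1-c^2)^2},&c<u.\end{cases}\tag{4.10}$$

Inserting (4.6) and (4.10) in (3.12), we arrive at our main result:

$$\boxed{\ \gamma_\xi=\frac{g^4NC_R}{64\pi}\sum_j\int\frac{d^3q}{(2\pi)^3}\,\frac{\alpha_j(\vec q)^2\,n(E)\,[1+n(E)]}{E^2}\int_0^v\frac{dc}v\,w(u,c).\ }\tag{4.11}$$

The weight $w$ is strictly positive for $u<1$. Hence $\gamma_\xi\geq0$, and *$\gamma_\xi$ vanishes if and only if $H$ has no double pole*. Moving the double pole to a non-zero mass does not help, nor does removing it from a range of momenta.

For the examples (2.5) we need the elementary integrals

$$\int_0^1dc\;w(u,c)=\frac{(1-u^2)\,{\rm artanh}\,u}{2u},\qquad\int_0^v\frac{dc}v\,w(0,c)=\frac1{1+v}.\tag{4.12}$$

For $H_A$ we have $v=1$ and $\int_\mu^\infty dq\,n(1+n)=Tn(\mu)$, which gives (1.2).

For $H_B$ take $u=0$ and $\mu\ll T$. The substitution $|\vec q|=\mu\sinh\theta$ leads to $\int_0^\infty d\theta\,e^{-\theta}\tanh^2\theta=2-\pi/2$, so that

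$$\gamma_\xi=(4-\pi)\,\frac{\xi^2g^4NC_RT^2}{256\pi^3\mu}.\tag{4.13}$$

The function $H_C$ has only simple poles, and in that gauge $\gamma_\xi=0$.

**(iii) The gluon propagator**

So far (4.11) applies to the quark propagator and to the correlator of the field strength. We now show that it also holds for the structure functions of the gluon propagator studied in [4].

Let $V=U[0,\eta]$, $B_\mu=V^{-1}\partial_\mu V$ and $\hat A=V^{-1}AV$. In powers of the Landau gauge field $A$,

$$A_\mu^U=B_\mu+\left(\hat A_\mu+\partial_\mu\sigma+e_\mu\right)+a^{(2)}_\mu+\dots,\qquad e_\mu=[B_\mu,\sigma],\tag{4.14}$$

where $a^{(2)}$ is quadratic in $A$. The gauge condition requires $\partial^2\sigma+\partial_\mu[B_\mu,\sigma]=[B_\mu,\hat A_\mu]$. Hence

$$e_\mu=-\big[\partial_\mu\phi,\;G*[\partial_\nu\phi,A_\nu]\big]+O(\eta^3).\tag{4.15}$$

The transverse and plasmon structure functions are obtained by contracting with vectors orthogonal to $k$, so gradients drop out.

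The two-loop terms of order $\xi^2$ contain two $\eta$ contractions, one propagator ${}^*D(k-l)$ and no interaction vertex. The term $\langle\hat A\hat A\rangle$ equals $g^2\,{}^*D\,W$ and gives (4.11) with $C_R=N$. By (2.10), any other term can contribute only if the factor multiplying ${}^*D(k-l)$ is as singular as $l^{-4}$. We classify the terms containing $e$ by the number of $\eta$ contractions that join the two fields.

(a) *None.* Then $l=0$ and the pole is simple.

(b) *One.* This line carries $l$ and gives $H(l)$. The other contraction closes a loop inside $e$, which is taken at order $\eta^3$ and does not contain $\lambda_3$. The loop can be singular in $l$ only through $\lambda_2$, which supplies the factor $H(q)(q^2-l^2)/(q+l)^2$. By (4.2) it is $O(1)$, so the term is $O(l^{-2})$.

(c) *Two.* Both fields are of order $\eta^2$, and $l=q+q'$. The loop over $H(q)H(q')$ is $O(l^{-2})$. Each $\lambda_2$ supplies $(q^2-q'^2)/l^2$. Its numerator cancels one denominator, so the net factor is $l^{-1}$. By (4.15), $e$ contains no $\lambda_2$ at this order. The term is therefore $O(l^{-3})$.

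The last possibility is $\langle a^{(2)}B\rangle$. The first order part of $B$ is a gradient, so $a^{(2)}$ contains at most two $\eta$'s. These are contracted with $B$ and carry the total momentum $k$. At most one ghost line carries $l$. It acts on a divergence, as every ghost line generated by (2.6) does, and gives $l^{-1}$. The $\eta$ loop has $j\le3$ and gives at most another $l^{-1}$.

None of these terms reaches $l^{-4}$, which establishes (4.11) for both gluon modes. For example, for a gluon at rest in the gauge $H_A$, the two-loop self energy on the mass shell has the $\xi^2$ term

$$\Pi_t(m_g,\vec0)=-\,i\,\frac{\xi^2g^4N^2\,m_g\,T\,n(\mu)}{128\pi^3}.\tag{4.16}$$

## 5. UNREGULATED COVARIANT GAUGES AND COULOMB GAUGES

**Covariant gauges**

The alternative considered in [4] is to remove the regulator before going on the mass shell. We therefore take $H_A$ with $\mu\ll|\delta|\ll m_g$, for a gluon at rest. The Laplace transform of (2.12) gives

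$$\int_0^\infty dt\,e^{-st}\left[f(0,\vec p)-f(t,\vec p)\right]=\frac Ts\,f(p_0=s,\vec p).\tag{5.1}$$

Applying this to $H=\xi/p^4$ and integrating over $\vec p$, we get $\Delta H=\xi Tt/8\pi$ at $\vec x=0$.

The rule (2.12) also gives $G(t,r)=T\theta(r-t)/4\pi r$. To leading order in $T$ the bubble $J$ is the square of this function. Eq. (5.1) then gives $Te^{-sr}/16\pi^2r^2$ for $J$ at $p_0=s$, or

$$J(s,\vec p)=\frac T{4\pi\rho}\arctan\frac\rho s .\tag{5.2}$$

We may use (3.13) for $R$, since the region $\rho\lesssim\mu$ contributes only $O(\mu^2)$ to the following integral:

$$\int_0^\infty dt\,e^{-st}\,\Delta R=\frac{\xi^2T^2}{8\pi^3s}\int_0^\infty\frac{\rho\,d\rho}{(s^2+\rho^2)^2}\arctan\frac\rho s=\frac{\xi^2T^2}{64\pi^2s^3}.\tag{5.3}$$

Thus $\Delta R=\frac12(\Delta H)^2$ at $\vec x=0$, and (3.12) becomes

$$\ln W(t,\vec0)=-\kappa t-\tfrac14\kappa^2t^2+O(g^6),\qquad\kappa=\frac{\xi g^2NT}{8\pi}.\tag{5.4}$$

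The first term is the known one-loop gauge dependence [4,9,10]. The second is non-abelian, and it shows that the first does not exponentiate.

The term in $t^2$ is a triple pole of the propagator, which corresponds to degree $-5$ in (2.10). The additional terms of Section 4(iii) do not reach this degree. If a loop momentum is large compared with $l$, the counting given there applies with $H(l)\sim l^{-4}$ and yields at most $l^{-4}$. If all the $\eta$ momenta are of order $l$, the two factors of $B$ in $e$ suppress it by $l^2/m_g^2$ relative to $\hat A$. In $\langle a^{(2)}B\rangle$ the $\eta$ momenta add up to $k$, so they cannot all be small.

Comparing (2.11) with (2.9), we find $\Sigma=-i\kappa+\kappa^2/2\delta$. The most singular two-loop term of order $\xi^2$ is therefore

$$\Pi_t(K_0,\vec0)\simeq\frac{\xi^2g^4N^2T^2}{64\pi^2}\;\frac{m_g}{K_0-m_g}.\tag{5.5}$$

The static value of (5.2) also produces a term $\vec x^{\,2}\ln\mu$ in $W$. It affects only contributions less singular in $\delta$ than (5.5). The prescription that gave a finite gauge dependent rate at one loop thus gives no finite result at two loops.

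The same calculation applies to dimensional regularization. In $3+2\epsilon$ spatial dimensions $\Delta H$ and $\Delta R$ scale as $t^{1-2\epsilon}$ and $t^{2-4\epsilon}$. The corresponding terms in the self energy are

$$\Sigma_1\propto\xi\,\delta^{\,2\epsilon},\qquad\Sigma_2\propto\xi^2\,\delta^{\,4\epsilon-1}.\tag{5.6}$$

The integrals converge uniformly near $\epsilon=0$, so by (5.5) the coefficient of $\Sigma_2$ is non-zero for small $\epsilon$. A small positive $\epsilon$ removes the one-loop term on the mass shell, but leaves the two-loop term divergent.

**Coulomb gauges**

Here (2.6) is replaced by $-\vec\nabla\cdot\vec A^U=\eta$, with a gauge parameter independent of $k_0$. At $A=0$, the matrix $U$ at a given imaginary time depends only on $\eta$ at that time. The fields $\eta$ at different times are independent, as is made precise by discretizing time. For distinct times $W$ is then the constant $\langle U^{-1}\rangle\langle U\rangle$. At every loop order $m$, the term of order $\xi^m$ in (2.8) changes only the normalization, and neither (4.11) nor (5.5) has a counterpart.

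## 6. DISCUSSION

The origin of (4.11) can be seen in (3.2). A regulator in the gauge fixing term removes the long wavelength fluctuations of $\phi$, but it leaves the ghost propagator massless. In an abelian theory that is harmless. In QCD two thermal gauge modes with nearly opposite momenta combine into a long wavelength source $[\phi,\eta]$. If these modes have a double pole, the source has a Landau cut of degree zero. The gauge transformation then performs a random walk along the path of the quasiparticle, and this appears as extra damping.

Some comments on the scope of the results are in order.

1. The identity (1.1) is not violated. What fails is the condition that $\delta X$ have no pole on the mass shell. Our result shows that this condition can hold at one loop and fail at two loops in the same gauge.

2. We have calculated only the term of order $\xi^2$. Where it is non-zero, gauge independence is excluded whatever the other terms may be. Where it vanishes, as for $H_C$, we have not proved gauge independence, since the term linear in $\xi$ remains to be examined.

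3. Like the one-loop results of [3-6], ours are statements at a fixed order of the resummed expansion. For $\mu\sim gT$ the shift (1.2) is of order $g^3T$, the order of the first correction to the rate of [1]. It diverges as $\mu\to0$, and is parametrically as large as that rate when $\mu\sim g^2T$. We make no claim about the exact propagator at $|\delta|\lesssim g^2T$, where higher orders may compete.

4. A cut-off imposed on every internal line is not a choice of gauge and is not covered by (4.11). Its compatibility with the Ward identities would have to be established separately. In dimensional regularization the term (5.6) can be discarded by continuing from $\epsilon>1/4$. The rate (4.11) is proportional to the occupation number of unphysical modes, which suggests that the formalism of [11] may avoid it. We have not examined that formalism at two loops.

BKS were left with two options for covariant gauges: to keep a regulator, or to remove it before going on the mass shell. With the cut-off or mass regulator in the gauge fixing term, the first option gives the gauge dependent two-loop rate (4.11). The second gives the divergent self energy (5.5). Within the class (2.4), a regulator can succeed beyond one loop only if it eliminates the double pole altogether.

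## REFERENCES

1) E. Braaten and R.D. Pisarski, Nucl. Phys. **B337** (1990) 569; Phys. Rev. **D42** (1990) 2156.

2) R. Kobes, G. Kunstatter and A. Rebhan, Phys. Rev. Lett. **64** (1990) 2992; Nucl. Phys. **B355** (1991) 1.

3) R. Baier, G. Kunstatter and D. Schiff, Phys. Rev. **D45** (1992) R4381.

4) R. Baier, G. Kunstatter and D. Schiff, "Gauge Dependence of the Resummed Thermal Gluon Self Energy", hep-ph/9206239.

5) A. Rebhan, Phys. Rev. **D46** (1992) 4779, hep-ph/9204210.

6) E. Braaten and R.D. Pisarski, Phys. Rev. **D46** (1992) 1829; see also Section 6 of Ref. 4.

7) For reviews see U. Kraemmer and A. Rebhan, hep-ph/0310337; N. Haque and M.G. Mustafa, arXiv:2404.08734.

8) H. Schulz, hep-ph/9306298; F. Flechsig and H. Schulz, hep-ph/9501229; F. Flechsig, A.K. Rebhan and H. Schulz, hep-ph/9502324.

9) C. Zhai, "Gauge-fixing parameter dependence of two-point gauge variant correlation functions", hep-ph/9512283.

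10) J.-P. Blaizot and E. Iancu, hep-ph/9607303; A.V. Smilga, "Physics of Thermal QCD", hep-ph/9612347.

11) P.V. Landshoff and A. Rebhan, Nucl. Phys. **B383** (1992) 607; hep-ph/9303276.

12) L.D. Landau and I.M. Khalatnikov, Sov. Phys. JETP **2** (1956) 69; E.S. Fradkin, Sov. Phys. JETP **2** (1956) 361.

13) T. De Meerleer, D. Dudal, S.P. Sorella, P. Dall'Olio and A. Bashir, arXiv:1801.01703; P. Dall'Olio, T. De Meerleer, D. Dudal, S.P. Sorella and A. Bashir, arXiv:2107.03910.

14) J.C. Taylor and S.M.H. Wong, Nucl. Phys. **B346** (1990) 115; E. Braaten and R.D. Pisarski, Phys. Rev. **D45** (1992) R1827.
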